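\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{Coarse tree-width by greedy centres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour proved that if a graph has a tree-decomposition whose bags can each be covered by $k$ sets of
bounded diameter, then it is quasi-isometric to a graph of tree-width at most $k$. We give a short, self-contained proof,
with the same optimal bound on the width. We pick at most $k$ centres for each bag greedily, oldest first, and join the centres
of neighbouring bags by a maximal matching. The proof also gives their theorems for pseudo-tree-width and path-width, and
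the theorem for line-width follows by compactness.
\end{abstract}

\section{Introduction}

Coarse graph theory (see~\cite{gp}) studies graphs up to bounded distortion of distances, and one of its basic theorems
describes the graphs that, in this sense, have bounded tree-width. Our aim is to give a simple proof of that theorem.

First, the terminology. Graphs and trees are allowed to be infinite, and $k,r$ are always positive integers.
We write $\dist_G$ for distance in a graph $G$, between vertices or sets of vertices; its value is $\infty$ when there is no
connecting path. The {\em diameter} of a subset of $V(G)$ is measured using $\dist_G$.
For $L,C\ge 0$, an {\em $(L,C)$-quasi-isometry} from $G$ to a graph $H$ is a map $\phi:V(G)\to V(H)$ such that:
\begin{itemize}
\item $\dist_H(\phi(u),\phi(v))\le L\dist_G(u,v)+C$ whenever $\dist_G(u,v)$ is finite;
\item $\dist_G(u,v)\le L\dist_H(\phi(u),\phi(v))+C$ whenever $\dist_H(\phi(u),\phi(v))$ is finite; and
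\item each vertex of $H$ is within distance $C$ of the image of $\phi$.
\end{itemize}
A {\em tree-decomposition} $(T,(B_t:t\in V(T)))$ of $G$ consists of a tree $T$, whose vertices we call {\em nodes}, and
{\em bags} $B_t\subseteq V(G)$, such that:
\begin{itemize}
\item for each $v\in V(G)$, the nodes $t$ with $v\in B_t$ form a non-null subtree of $T$; and
\item each edge of $G$ has both ends in some bag.
\end{itemize}
If there is one in which all bags have size at most $k+1$, then $G$ has {\em tree-width} at most $k$, and if $T$ can also be taken to be
a path, then $G$ has {\em path-width} at most $k$.

Berger and Seymour~\cite{bs} showed that a connected graph is quasi-isometric to a tree exactly when it has a tree-decomposition with
bags of bounded diameter. Nguyen, Scott and Seymour~\cite{nss} found the analogue for larger tree-width:

\begin{thm}\label{tw}
Given $k,r$, there are $L,C\ge 1$ with the following property. Suppose that $G$ has a tree-decomposition
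in which every bag is a union of at most $k$ sets of diameter at most $r$. Then there is an $(L,C)$-quasi-isometry from $G$ to a
graph $H$ of tree-width at most $k$. If the tree of the decomposition is a path, then $H$ can be chosen with path-width at most $k$.
\end{thm}

They observed that the bound $k$ is best possible, and they sharpened \ref{tw} into a statement with an exact converse.
Let us say that two bags {\em swap} $u,v$ if one is obtained from the other by removing $u$ and inserting a new vertex $v$.
A {\em pseudo-tree-decomposition} is defined like a tree-decomposition, except that an edge $uv$ need not lie in a bag if the bags of
two adjacent nodes swap $u,v$. A graph has {\em pseudo-tree-width} at most $k$ if it has a pseudo-tree-decomposition with all bags
of size at most $k$. Here is the full form of their theorem, which is what we will prove.

\begin{thm}\label{main}
Given $k,r$, there are $L,C\ge 1$ such that every graph with a tree-decomposition as in \ref{tw} has an $(L,C)$-quasi-isometry
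to a graph of pseudo-tree-width at most $k$.

In the other direction, every graph with an $(L,C)$-quasi-isometry to a graph of pseudo-tree-width at most $k$ has a tree-decomposition
in which every bag is a union of at most $k$ sets of diameter at most $2L(L+C)+C$.
\end{thm}

To deduce \ref{tw}, subdivide each edge of the tree at which a swap occurs, and give the new node the union of the two bags, which has size at most $k+1$.
The tree that we construct is a subdivision of the given one, so the statement about paths follows too.

The proof in~\cite{nss} builds a system of connected sets, called cores, each living on a subtree that is constrained by the earlier cores, and analyses it in twelve steps.
Independently, Hickingbotham~\cite{hick} gave a short deduction from a partition lemma of Dvo\v{r}\'ak and Norin~\cite{dn}, but it yields
tree-width $2k-1$ rather than $k$. Our proof of \ref{main} quotes no other result, and consists of a greedy rule, one counting argument and a maximal matching.
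It gives $L=C=\max(4k+1,12r)$. The constants in~\cite{nss} are $L=(2k+2)r$ and $C=(2k-1)r$; these are smaller than ours when $r=1$,
and larger when $k,r$ are both large.

Several ingredients are borrowed. The overall plan is that of~\cite{nss}: move away from a root, keep at most $k$ well-separated objects at each node,
bound how often a vertex is handed from one to another, and glue copies of these objects along the tree.
Passing single vertices down the tree as centres, and assigning each vertex to the oldest centre that covers it, are ideas used by
Distel~\cite{distel} (with radii depending on age) to prove a different theorem, about partitions of graphs of bounded tree-width.
Greedy separated sets are a standard tool for the $k$-centre problem~\cite{hs}, and Bateni, Esfandiari, Jayaram and Mirrokni~\cite{bejm} use them,
with a fixed random order, for point sets that change over time. As far as we know, what is new here is the rule for discarding centres in \ref{centres},
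the count that it permits, and the use of maximal matchings in \ref{build}.

\section{The proof of \ref{main}}

We start with the second half of \ref{main}. This is easy, and the argument is the one in~\cite{nss}.

\begin{thm}\label{converse}
Let $\phi$ be an $(L,C)$-quasi-isometry from $G$ to a graph $H$ of pseudo-tree-width at most $k$. Then $G$ has a tree-decomposition
in which every bag is a union of at most $k$ sets of diameter at most $2L(L+C)+C$.
\end{thm}
\Proof
Take a pseudo-tree-decomposition $(T,(C_t:t\in V(T)))$ of $H$ with bags of size at most $k$. For $h\in V(H)$, the set
$F_h=\{v\in V(G):\dist_H(\phi(v),h)\le L+C\}$ has diameter at most $2L(L+C)+C$. Put $B_t=\bigcup_{h\in C_t}F_h$.
Each edge $uv$ of $G$ has both ends in $F_{\phi(v)}$, and hence in some $B_t$.
For $v\in V(G)$, the set $\{t:v\in B_t\}$ is the union of the subtrees $\{t:h\in C_t\}$, where $h$ ranges over a ball of $H$ around $\phi(v)$.
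This ball is connected, and the subtrees of adjacent vertices of $H$ either meet or are joined by an edge of $T$; so the union is a
non-null subtree. Thus the sets $B_t$ form the decomposition required by \ref{converse}.~\bbox

Now we turn to the first half. A subset of $V(G)$ is {\em $d$-scattered} if its members pairwise have distance more than $d$.
Let us call a tree-decomposition {\em $(k,r)$-narrow} if every $r$-scattered subset of a bag has size at most $k$. The decomposition in \ref{tw}
is $(k,r)$-narrow, and this is all that we will use. When $T$ has a root, a path $t_0,\ldots,t_n$ of $T$ is {\em descending} if $t_{i-1}$ is the parent of $t_i$ for $1\le i\le n$;
and the {\em top} of $v\in V(G)$ is the node nearest the root whose bag contains $v$.

The following lemma gives each node $t$ a set $A_t$ of ``centres'', and assigns each $v\in B_t$ to a nearby centre $p_t(v)$ that seldom changes.

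\begin{thm}\label{centres}
Let $(T,(B_t:t\in V(T)))$ be a $(k,r)$-narrow tree-decomposition of $G$, where $T$ has a root. Then there are sets $A_t\subseteq V(G)$ and maps
$p_t:B_t\to A_t$, for $t\in V(T)$, such that:
\begin{itemize}
\item $|A_t|\le k$, and $\dist_G(x,B_t)\le r$ for each $x\in A_t$;
\item $\dist_G(v,p_t(v))\le 3r$ for each $v\in B_t$; and
\item if $t_0,\ldots,t_n$ is a descending path whose bags all contain $v$, then $p_{t_{i-1}}(v)\ne p_{t_i}(v)$ for at most $2k$ values of $i\in\{1,\ldots,n\}$.
\end{itemize}
\end{thm}
\Proof
Choose a well-order $\preceq$ of $V(G)$ in which $u\prec v$ whenever the top of $u$ is nearer the root than the top of $v$. (We think of earlier vertices as older.)
The {\em greedy subset} of a set $X\subseteq V(G)$ is obtained by going through $X$ in this order, accepting a vertex if and only if it has
distance more than $3r$ from every vertex already accepted.

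We define sets $X_t$ and $A_t$ recursively. If $t$ is the root let $X_t=B_t$, and if $t$ has parent $s$ let
$$X_t=B_t\cup\{x\in A_s:\dist_G(x,B_t)\le r\}.$$
In both cases, let $A_t$ be the greedy subset of $X_t$. For $v\in B_t$, let $p_t(v)$ be the earliest member of $A_t$ within distance $3r$ of $v$.
Since $v\in X_t$, this exists and $p_t(v)\preceq v$; so the second bullet holds. The set $A_t$ is $3r$-scattered, and each of its members is within distance $r$
of a vertex of $B_t$. Choosing one such vertex for each member gives an $r$-scattered subset of $B_t$ of size $|A_t|$, and the first bullet follows.

For the third, let $Y_i=\{x\in X_{t_i}:x\preceq v\}$ for $0\le i\le n$. The greedy subset of $Y_i$ is $A_{t_i}\cap Y_i$,
and this set determines $p_{t_i}(v)$, because $p_{t_i}(v)\preceq v$.

\step{1}{$Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_n$.}
If $x\in X_{t_i}\setminus X_{t_{i-1}}$, then $x\in B_{t_i}\setminus B_{t_{i-1}}$, and so $t_i$ is the top of $x$. Since $v\in B_{t_{i-1}}$, we have
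$v\prec x$, and so $x\notin Y_i$. Thus (1) holds.

\medskip
Let $I$ be the set of all $i$ with $p_{t_{i-1}}(v)\ne p_{t_i}(v)$. For $i\in I$, the sets $Y_{i-1}\supseteq Y_i$ have different greedy subsets. Deleting rejected vertices
from a set does not alter its greedy subset, so some accepted vertex has been deleted; that is, there exists
$x_i\in (A_{t_{i-1}}\cap Y_{i-1})\setminus Y_i$.

\step{2}{$\dist_G(x_i,Y_i)>r$ for each $i\in I$.}
We have $x_i\in A_{t_{i-1}}\setminus X_{t_i}$, and so $\dist_G(x_i,B_{t_i})>r$. The vertices of $Y_i\setminus B_{t_i}$ belong to
$A_{t_{i-1}}\setminus\{x_i\}$, and so have distance more than $3r$ from $x_i$. Thus (2) holds.

\medskip
If $i,j\in I$ and $i<j$, then $x_j\in Y_{j-1}\subseteq Y_i$ by (1). Hence, by (2), the vertices $x_i\;(i\in I)$ are distinct and form an $r$-scattered
subset of $Y_0\subseteq X_{t_0}$. At most $k$ of them lie in $B_{t_0}$; and $|X_{t_0}\setminus B_{t_0}|\le k$, by the first bullet applied to the parent of $t_0$ (if there is one).
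So $|I|\le 2k$, which proves \ref{centres}.~\bbox

It remains to make the centres into a graph.

\begin{thm}\label{build}
Let $(T,(B_t:t\in V(T)))$ be a $(k,r)$-narrow tree-decomposition of $G$, and let $L=\max(4k+1,12r)$. Then there is an $(L,L)$-quasi-isometry from $G$ to a graph $H$
that has a pseudo-tree-decomposition, indexed by a subdivision of $T$, with all bags of size at most $k$.
\end{thm}
\Proof
Choose a root of $T$, and take $A_t$ and $p_t$ as in \ref{centres}. For each edge $st$ of $T$, where $s$ is the parent of $t$, choose a maximal set
$M_{st}\subseteq A_s\times A_t$ subject to the following:
\begin{itemize}
\item $(x,x)\in M_{st}$ for all $x\in A_s\cap A_t$;
\item $\dist_G(x,y)\le 6r$ for all $(x,y)\in M_{st}$; and
\item $M_{st}$ is a matching: no two of its pairs have the same first term, or the same second term.
\end{itemize}
The vertices of $H$ are the symbols $[t,x]$ with $t\in V(T)$ and $x\in A_t$, where we identify $[s,x]$ with $[t,x]$ whenever $st\in E(T)$ and $x\in A_s\cap A_t$.
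There are two kinds of edges:
\begin{itemize}
\item $[t,x]$ is adjacent to $[t,y]$ if $x,y\in A_t$ are distinct and $\dist_G(x,y)\le 12r$; and
\item $[s,x]$ is adjacent to $[t,y]$ if $(x,y)\in M_{st}$ and $x\ne y$.
\end{itemize}

\step{1}{$H$ has a pseudo-tree-decomposition as in the theorem.}
Give each node $t$ the bag $C_t=\{[t,x]:x\in A_t\}$. These bags have size at most $k$, they cover the edges of the first kind, and the nodes whose bags contain a given vertex of $H$ form a non-null subtree.
For each edge $st$ of $T$, let $a_1b_1,\ldots,a_mb_m$ be the edges of the second kind that come from $M_{st}$, with $a_i\in C_s$ and $b_i\in C_t$. By the first and third conditions on
$M_{st}$, these edges are pairwise disjoint, and $a_i\notin C_t$ and $b_i\notin C_s$. Subdivide $st$ with $m$ new nodes, and give the $i$th of them, counting from $s$, the bag
$$(C_s\setminus\{a_1,\ldots,a_i\})\cup\{b_1,\ldots,b_i\}.$$
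This has size $|C_s|$, and it and the preceding bag swap $a_i,b_i$. A vertex in both $C_s,C_t$ is in all these new bags; a vertex in just one of them is in a (possibly empty) run of
new bags at the corresponding end; and no other vertex is in any. So the subtree condition is preserved, and (1) holds.

\medskip
For $v\in V(G)$, define $\phi(v)=[t,p_t(v)]$, where $t$ is the top of $v$.

\step{2}{If $v\in B_q$, then $\dist_H(\phi(v),[q,p_q(v)])\le 4k$.}
The path from the top of $v$ to $q$ is descending, and all its bags contain $v$. Let $st$ be one of its edges, with $s$ the parent of $t$, and put $x=p_s(v)$ and $y=p_t(v)$.
If $x=y$ then $[s,x]=[t,y]$, and by \ref{centres} this is so for all but at most $2k$ edges of the path. Hence it is enough to show that $\dist_H([s,x],[t,y])\le 2$.
Since $\dist_G(x,y)\le 6r$ and $M_{st}$ is maximal, $M_{st}$ contains a pair of the form $(x,z)$ or $(z,y)$. In the first case $\dist_G(z,y)\le 12r$, and so $[t,z]$ is equal
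or adjacent to each of $[s,x],[t,y]$. In the second case $\dist_G(x,z)\le 12r$, and the same is true of $[s,z]$. Thus (2) holds.

\medskip
Now we check the three conditions for a quasi-isometry.
Let $uv\in E(G)$, and let $t$ be the node nearest the root with $u,v\in B_t$. Then $t$ is the top of one of $u,v$, say $v$.
Since $\dist_G(p_t(u),p_t(v))\le 6r+1\le 12r$, the vertex $\phi(v)$ is equal or adjacent to $[t,p_t(u)]$, and so $\dist_H(\phi(u),\phi(v))\le 4k+1$ by (2).
Summing along a shortest path gives the first condition.

The vertices of $G$ named by the two ends of an edge of $H$ have distance at most $12r$ in $G$, and the vertex named by $\phi(v)$ is within distance $3r$ of $v$. Hence
$$\dist_G(u,v)\le 12r\dist_H(\phi(u),\phi(v))+6r$$
for all $u,v\in V(G)$, which gives the second condition.

Finally, given $[t,x]\in V(H)$, choose $v\in B_t$ with $\dist_G(x,v)\le r$. Then $\dist_G(x,p_t(v))\le 4r$, so $[t,x]$ is equal or adjacent to $[t,p_t(v)]$, and
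by (2) it is within distance $4k+1$ of $\phi(v)$. This gives the third condition, and completes the proofs of \ref{build}, \ref{main} and \ref{tw}.~\bbox

\section{Coarse line-width}

Nguyen, Scott and Seymour also prove a version of \ref{tw} in which the tree is replaced by an arbitrary linearly ordered set.
{\em Line-decompositions}, {\em pseudo-line-decompositions}, {\em line-width} and {\em pseudo-line-width} are defined as for trees, reading ``interval'' for ``subtree'',
and calling two elements adjacent if they are distinct and nothing lies strictly between them.
There may be no way to work along such an order recursively, and~\cite{nss} uses a separate construction. Here we deduce the result from the case of finite paths instead.
The price is that our constants depend on $k$, while those of~\cite{nss} for line-width do not.
Hickingbotham~\cite{hick} also used a form of compactness, to obtain line-width at most $2k-1$.

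We need the compactness theorem of first-order logic (see~\cite{ck}): a set of first-order sentences, in a language of any cardinality, has a model provided that each of its finite subsets does.

\begin{thm}\label{line}
Both halves of \ref{main} remain true with line-decompositions and pseudo-line-width in place of tree-decompositions and pseudo-tree-width.
In particular, the graph provided by the first half has line-width at most $k$.
\end{thm}
\Proof
The proof of \ref{converse} works unchanged with intervals in place of subtrees, and the last sentence follows as before, by inserting a bag at each swap.
For the first half, let $G$ have a line-decomposition in which every bag is a union of at most $k$ sets of diameter at most $r$, and let $K=\max(4k+1,12)$.
We look for a graph $H$, a pseudo-line-decomposition of $H$ with bags of size at most $k$, and a map $\phi:V(G)\to V(H)$, such that:
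\begin{itemize}
\item $\dist_H(\phi(u),\phi(v))\le 2K$ for each $uv\in E(G)$; and
\item $\dist_H(\phi(u),\phi(v))>n$ for all $u,v\in V(G)$ and all integers $n\ge 0$ with $\dist_G(u,v)>rK(n+1)$.
\end{itemize}
Regard this as one structure, whose elements are the vertices of $H$ and the members of the ordered set, with a predicate to tell them apart,
relations for adjacency, order and membership in a bag, and a constant $\phi(v)$ for each $v\in V(G)$. A single first-order sentence says that we have a graph
and a pseudo-line-decomposition of it with bags of size at most $k$, and each instance of each bullet is a further sentence.

Any finitely many of these sentences involve only the vertices in some finite set $F\subseteq V(G)$. Let $G_F$ be the graph on $F$ in which distinct $u,v$ are adjacent
if they share a bag and $\dist_G(u,v)\le r$. Then $G_F$ contains $G[F]$, and $\dist_G(u,v)\le r\dist_{G_F}(u,v)$ for $u,v\in F$.
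Choose finitely many bags that together cover the vertices and edges of $G_F$. Their intersections with $F$, in order, form a tree-decomposition of $G_F$
indexed by a finite path, and it is $(k,1)$-narrow, since each of its bags is a union of at most $k$ cliques of $G_F$. By \ref{build}, there is a $(K,K)$-quasi-isometry
from $G_F$ to a graph of pseudo-line-width at most $k$, and this provides a model of the chosen sentences.

By compactness, $H$ and $\phi$ exist. Delete from $H$, and from its bags, all vertices at distance more than $K$ from the image of $\phi$.
We still have a pseudo-line-decomposition. The first bullet still holds, because every path of length at most $2K$ with both ends in the image survives; and the second still holds,
because no distance decreases. Each remaining vertex is still within distance $K$ of the image. Thus $\phi$ is now a $(2rK,rK)$-quasi-isometry, and \ref{line} follows.~\bbox

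\end{document}
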